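\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\G}{\Gamma}
\newcommand{\T}{\mathsf T}
\newcommand{\E}{\mathsf E}

\title{On the tripling of multiplicative subgroups:\\ a proof by one determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
Annotation.
\end{center}

{\it\small
We give a short self-contained proof of Shkredov's theorem that
$|3\G|\gg|\G|^2/\log|\G|$ for multiplicative subgroups $\G$ of $\F_p$ of order
less than $\sqrt p$. It consists in counting the roots of a generalized
Vandermonde determinant in one variable. The constants are explicit, and his
estimate for the multiplicative energy of shifted subgroups follows as well.
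}

\section{Introduction}

Throughout, $p$ is a prime and $\G$ is a subgroup of $\F_p^*=\F_p\setminus\{0\}$.
Since $\G$ is closed under multiplication, one expects it to grow quickly under
addition. Heath-Brown and Konyagin \cite{HBK} proved that
$|\G+\G|\gg|\G|^{3/2}$ when $|\G|<p^{2/3}$. Larger exponents are known for
smaller subgroups (see the table in \cite{CCS}), but for $|\G|$ near $\sqrt p$
they remain well below $2$. With three summands the exponent $2$ is attained:
Shkredov \cite{Sh} showed that $3\G=\G+\G+\G$ has $\gg|\G|^2/\log|\G|$ elements
whenever $|\G|<\sqrt p$. We prove his theorem from scratch, in the following form.

\begin{theorem}\label{t:main}
Every subgroup $\G$ of $\F_p^*$ with $|\G|<\sqrt p$ satisfies
\[
 |3\G|\ge\frac{|\G|^2}{3\ln|\G|+5}\,.
\]
\end{theorem}

The range and the order of magnitude are those of \cite{Sh}; what is new is the
proof. We know of two earlier routes. Both follow Roche-Newton \cite{RN} in
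counting collinear triples, which they do by bounding the number of rich lines
and summing dyadically. In \cite{Sh}, and later in \cite{MSS}, the bound for rich
lines is quoted from Mit'kin \cite{Mit}, who obtained it by Stepanov's method
\cite{St}. One can now quote instead the Szemer\'edi--Trotter theorem over $\F_p$
of Lewko \cite{Le} and Miao and Xie \cite{MX}, whose proofs use interpolation in
three variables and B\'ezout's theorem; see Yu's account \cite{Yu}. A two-page
proof of that theorem has also appeared \cite{Two}. We have not seen its text and
cannot compare its method with ours.

The argument below quotes no incidence bound, solves for no auxiliary polynomial,
and has no dyadic decomposition or parameter to optimize. We write down the
polynomial
\[
 D(X)=\det\bigl((X+\gamma)^{e}\bigr)_{\gamma,\,e}\,,
\]
where $\gamma$ runs over $\G$ and $e$ runs over the first $|\G|$ nonnegative
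integers whose remainder modulo $|\G|$ is less than $h$. A row reduction shows
that $D\neq0$. The same row reduction shows that $D$ vanishes to high order at $t$
if $\G+t$ has many more than $h$ points in one coset of $\G$. Comparing roots with
the degree and adding over $h$ gives exactly the third moment that counts
collinear triples. The logarithm is the sum of the $1/h$. The whole proof is in
Section~\ref{s:main}.

Several ideas are borrowed. The source of the multiplicities is that
$x^{|\G|}$ is constant on cosets, so that derivatives cost only a few extra powers
of $x$. This is the mechanism of \cite{HBK,Mit}, and a similar count occurs in
\cite{MX}. Hanson and Petridis \cite{HP} used combinations of the powers
$(X+a)^e$ with Vandermonde coefficients. Replacing an auxiliary polynomial by a
determinant is the principle of Laurent \cite{La} and of Bombieri and Pila
\cite{BP}. Finally, our passage from collinear triples to $3\G$ is a symmetric
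variant of an argument of Murphy, Rudnev, Shkredov and Shteinikov \cite{MRSS}.

\section{Notation}

We write $d=|\G|$, $k_+=\max\{k,0\}$ and
$H_n=1+\frac12+\dots+\frac1n\le1+\ln n$. The letter $C$ runs over the cosets of
$\G$ in $\F_p^*$, and for $t\in\F_p$ we put
\[
 m(t,C)=|(\G+t)\cap C|\,.
\]
For $G\subseteq\F_p^2$, let $\T(G)$ be the number of ordered collinear triples of
points of $G$, repetitions allowed. A triple whose points are not all equal
determines its line $L$, so
\begin{equation}\label{f:T}
 \T(G)=|G|+\sum_L\bigl(|L\cap G|^3-|L\cap G|\bigr)\,.
\end{equation}
The multiplicative energy $\E^\times(A,B)$, needed only in Section~\ref{s:gen},
counts the solutions of $a_1b_1=a_2b_2$ with $a_1,a_2\in A$ and $b_1,b_2\in B$.

\section{On threefold sums of subgroups}\label{s:main}

We use the following row reduction twice. Suppose that $m$ rows of a square matrix
over $\F_p[z]$ are finite sums $\sum_{s\ge0}u^sw_s$, with the same row vectors
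$w_s$ and with $m$ distinct values $u\in\F_p$. Multiplying this block of rows by
the inverse of the Vandermonde matrix $(u^s)_{u,\,0\le s<m}$ turns them into
\begin{equation}\label{f:rows}
 w_j+\bigl(\text{an $\F_p$-linear combination of }w_m,w_{m+1},\dots\bigr)\,,
 \qquad 0\le j<m\,,
\end{equation}
and changes the determinant only by a nonzero constant factor.

\begin{lemma}\label{l:moment}
If $d^2<p$, then
\[
 \sum_{t,\,C}\bigl(m(t,C)^3-m(t,C)\bigr)\le3d^3H_d\,.
\]
\end{lemma}

\begin{proof}
Fix an integer $h$ with $1\le h\le d$. For $0\le i<d$ write $i=qh+r$ with
$0\le r<h$, and put $e_i=qd+r$. The $e_i$ are strictly increasing, and
$0\le e_i\le di/h<p$. Let
\[
 D(X)=\det\bigl((X+\gamma)^{e_i}\bigr)_{\gamma\in\G,\ 0\le i<d}\,,
 \qquad\text{so that}\qquad
 \deg D\le\sum_ie_i\le\frac{d^3}{2h}\,.
\]

\emph{The polynomial $D$ is not zero.} We have
$z^{\sum e_i}D(1/z)=\det\bigl((1+\gamma z)^{e_i}\bigr)$. The row of $\gamma$ in
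this matrix is $\sum_s\gamma^sw_s$, where
$w_s=z^s\bigl(\binom{e_i}{s}\bigr)_{0\le i<d}$. Apply \eqref{f:rows} to all $d$
rows, divide row $j$ by $z^j$, and set $z=0$. What remains is
\[
 \det\left(\binom{e_i}{j}\right)_{0\le j,\,i<d}
 =\frac{\prod_{i<i'}(e_{i'}-e_i)}{0!\,1!\cdots(d-1)!}\,,
\]
because $\binom ej$ is a polynomial in $e$ with leading term $e^j/j!$. This is
nonzero in $\F_p$, since the $e_i$ are distinct modulo $p$.

\emph{The roots of $D$.} Fix $t\in\F_p$ and put $X=t+z$. On a coset $C$ the power
$x^d$ has a constant value $\xi$. Take the $m(t,C)$ rows for which $x=t+\gamma$
lies in $C$, and divide each of them by its $x^{h-1}$. With $u=1/x$, the entry in
the column of $e=qd+r$ becomes
\[
 x^{1-h}(x+z)^e=\sum_{k=0}^{e}\binom ek\,\xi^q\,u^{\,k+h-1-r}\,z^k\,.
\]
Here the exponent $s=k+h-1-r$ is nonnegative, and $k\ge(s-h+1)_+$. So these rows
have the form $\sum_su^sw_s$, where $w_s$ does not depend on $x$ and is divisible
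by $z^{(s-h+1)_+}$. After \eqref{f:rows}, row $j$ of the block is divisible by
$z^{(j-h+1)_+}$. Different cosets give disjoint blocks, so $D$ vanishes at $t$ to
order at least $\sum_C\sum_{0\le j<m(t,C)}(j-h+1)_+$.

A nonzero polynomial has no more roots than its degree, whence
\[
 \sum_{t,\,C}\ \sum_{0\le j<m(t,C)}(j-h+1)_+\le\frac{d^3}{2h}\,.
\]
Add these inequalities for $h=1,\dots,d$. The lemma follows, since for $m\le d$
\[
 \sum_{0\le j<m}\ \sum_{h=1}^d(j-h+1)_+
 =\sum_{0\le j<m}\frac{j(j+1)}2=\frac{m^3-m}6\,.\qedhere
\]
\end{proof}

\begin{proposition}\label{p:triples}
If $d^2<p$, then $\T(\G\times\G)\le d^4(3H_d+2)$.
\end{proposition}

\begin{proof}
In \eqref{f:T}, the term $|G|$ and the horizontal and vertical lines contribute
$d^2+2d(d^3-d)\le2d^4$. Every other line is $y=\lambda(x+t)$ for a unique pair
$(\lambda,t)\in\F_p^*\times\F_p$, and it contains $m(t,\lambda^{-1}\G)$ points of
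$\G\times\G$. Each coset arises from $d$ values of $\lambda$, so by
Lemma~\ref{l:moment} these lines contribute at most $3d^4H_d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $N$ be the number of solutions in $\G$ of the system
\begin{equation}\label{f:system}
 a+b+c=a'+b'+c'\,,\qquad abc=a'b'c'\,.
\end{equation}
The map $(a,b,c)\mapsto(a+b+c,\,abc)$ sends $\G^3$ to a set of size $d\,|3\G|$, so
$d^6\le d\,|3\G|\,N$ by the Cauchy--Schwarz inequality. Now three points
$(x_i,y_i)$ are collinear exactly when
\[
 x_1y_2+x_2y_3+x_3y_1=x_2y_1+x_3y_2+x_1y_3\,.
\]
Given a solution of \eqref{f:system} and any $x_1\in\G$, the equations
\[
 x_1y_2=a,\quad x_3y_2=b',\quad x_3y_1=c,\quad x_2y_1=a',\quad x_2y_3=b
\]
determine $y_2,x_3,y_1,x_2,y_3\in\G$ in turn, and then $x_1y_3=abc/(a'b')=c'$. The
three points are therefore collinear, and they determine both the solution and
$x_1$. Hence $dN\le\T(\G\times\G)$, and Proposition~\ref{p:triples} gives
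\[
 |3\G|\ge\frac{d^6}{\T(\G\times\G)}\ge\frac{d^2}{3H_d+2}
 \ge\frac{d^2}{3\ln d+5}\,.\qedhere
\]
\end{proof}

\begin{remark}
Restricting the map above to $\G\times\G\times Y$, where $Y\subseteq\G$, gives
$|\G+\G+Y|\ge|Y|^2/(3\ln d+5)$. This is the sumset estimate of
\cite[Corollary 5]{Sh}.
\end{remark}

\section{Generalizations}\label{s:gen}

Nothing in this section is needed for Theorem~\ref{t:main}. In
Lemma~\ref{l:moment} the elements indexing the rows only had to be distinct, so
one factor of the Cartesian product may be arbitrary. Up to the constants, the
next bound is \cite[Proposition 3]{Sh} when $A$ is a subgroup, and in general it
can also be deduced from \cite{Le,MX}.

\begin{theorem}\label{t:A}
Let $A\subseteq\F_p$ have $n\ge1$ elements, where $nd\le p$, and put
$\mu=\min\{n,d\}$. Then
\[
 \T(A\times\G)\le3n^2d^2H_\mu+nd(n^2+d^2)\,.
\]
\end{theorem}

\begin{proof}
Redefine $m(t,C)$ as $|(A+t)\cap C|$, which is at most $\mu$. Repeat the proof of
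Lemma~\ref{l:moment} for $1\le h\le\mu$, with the rows indexed by $A$ and the
columns by $0\le i<n$. We still have $e_i\le di/h<p$, and now
$\deg D\le dn^2/(2h)$. Therefore
$\sum_{t,C}\bigl(m(t,C)^3-m(t,C)\bigr)\le3dn^2H_\mu$. As in
Proposition~\ref{p:triples}, the lines $y=\lambda(x+t)$ with $\lambda\ne0$
contribute $d$ times this sum to \eqref{f:T}. The remaining terms total
$nd+d(n^3-n)+n(d^3-d)\le nd(n^2+d^2)$.
\end{proof}

From this we recover the energy estimate \cite[Theorem 6]{Sh}.

\begin{theorem}
Let $\Pi$ be a second subgroup of $\F_p^*$, of order $n$ with $nd\le p$, and put
$\mu=\min\{n,d\}$. For all $x,y\in\F_p^*$,
\[
 \E^\times(\Pi+x,\G+y)\le(6H_\mu+1)\,nd+2(n^2+d^2)\,.
\]
\end{theorem}

\begin{proof}
Put $G=\Pi\times\G$ and $G'=(-x\Pi)\times(-y\G)$. The energy is the number of
pairs $P,Q\in G$ collinear with the point $(-x,-y)$. Multiplying coordinatewise by
elements of $G$, we see that every point of $G'$ gives the same number. So $nd$
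times the energy is the number of collinear triples in $G'\times G\times G$.

There are $(nd)^2$ such triples with $P=Q$. A line containing $m$ points of $G$
and $m'$ points of $G'$ carries
\[
 m'm(m-1)\le(m^3-m)+(m'^3-m')
\]
of the others, as one sees by replacing $m$ and $m'$ on the left by their maximum.
By \eqref{f:T} these number at most $\T(G)+\T(G')$. This equals $2\T(G)$, since
$G'$ is the image of $G$ under an invertible linear map. It remains to apply
Theorem~\ref{t:A} and divide by $nd$.
\end{proof}

\end{document}
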